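# The Hilbert property for elliptic fibrations and the parity of Selmer ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rational points of an elliptic K3 surface over a number field become non-thin over a finite extension, unless the surface has only one fibration and its $j$-invariant is identically zero. We also treat, up to isogeny, elliptic fibrations with a section over projective space, with no restriction on the Kodaira dimension. Both results take as input the recently announced finiteness of Shafarevich–Tate groups.

## 1. Introduction

This paper concerns the conjecture of Campana and Corvaja–Zannier on the abundance of rational points (see [CZ] and [CDJLZ, Conjecture 1.7]). It predicts that K3 surfaces, and all simply connected elliptic surfaces with a section, acquire the Hilbert property over a finite extension of the ground field. The established method for elliptic surfaces plays two fibrations off against each other. Theorems 1.1 and 1.4 below require only one. We deduce them from Theorem 1.7, which uses parity to force large rank on many fibres over a single number field.

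### 1.1. Main results

Let $X$ be a normal, geometrically integral variety over a number field $K$. A *cover* of $X$ is a finite surjective morphism $Y\to X$ of degree at least $2$, with $Y$ normal and geometrically integral. A subset of $X(K)$ is *thin* if it lies in the union of a proper closed subset and the images of $Y(K)$ for finitely many covers $Y$.

We say that $X$ has the *Hilbert property* if $X(K)$ is not thin, and the *potential Hilbert property* if this holds over a finite extension of $K$. The Hilbert property is a birational invariant, and it persists in finite extensions [Se, §3.2].

We use the following finiteness statement.

> **(Ш)** For every elliptic curve over a number field, the $2$-primary part of the Shafarevich–Tate group is finite.

**Theorem 1.1.** *Assume (Ш). Let $X$ be a K3 surface over a number field $K$. Suppose that $X_{\bar K}$ has a genus one fibration whose $j$-invariant is not identically zero. Then $X$ has the potential Hilbert property.*

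**Remark 1.2.** The fibration need not have a section. Potential density for these surfaces is due to Bogomolov and Tschinkel [BT]. Building on [CZ], [De] and [GCM1], Gvirtz-Chen and Mezzedimi [GCM2] proved the potential Hilbert property for K3 surfaces with two genus one fibrations. They showed that the remaining elliptic K3 surfaces fall into 93 classes, and posed these as an open problem. Among them are the surfaces of Picard rank $2$ with a section.

Theorem 1.1 covers all members of the 93 classes other than those with $j\equiv0$. For these we have only the partial result of Corollary 5.6.

**Remark 1.3.** The finiteness of Shafarevich–Tate groups has recently been announced by OpenAI. We take the statement from Gehrunger [Ge, §1], who applies it to abelian surfaces over arbitrary number fields. Granting that result, (Ш) holds and our theorems are unconditional. As we have not examined its proof, we keep (Ш) visible in the statements.

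For our second result, write $K(\mathbf t)=K(t_1,\dots,t_n)$. An elliptic curve $E/K(\mathbf t)$ has a *total space*, a variety of dimension $n+1$ defined up to birational equivalence. We call $E$ *constant* if it is isomorphic over $\bar K(\mathbf t)$ to a curve defined over $\bar K$.

**Theorem 1.4.** *Assume (Ш). Let $E/K(\mathbf t)$ be a non-constant elliptic curve. Suppose either that $j(E)$ is not an algebraic integer (for instance, that it is non-constant), or that $K$ has a real place. Then there are a finite extension $L/K$ and an elliptic curve isogenous to $E$ over $L(\mathbf t)$ whose total space has the Hilbert property over $L$.*

**Corollary 1.5.** *Assume (Ш). Let $k\ge1$, and let $A,B$ be forms of degrees $4k,6k$ on $\mathbb P^n_K$ such that $4A^3+27B^2$ is squarefree. Then the total space of $y^2=x^3+Ax+B$ has the potential Hilbert property.*

**Remark 1.6.** A smooth projective variety with the Hilbert property is algebraically simply connected [CZ], so constant curves must be excluded. Theorem 1.4 applies to every other elliptic curve over $\mathbb Q(\mathbf t)$. Corollary 1.5 includes surfaces of Kodaira dimension $1$ and arbitrarily large geometric genus ($n=1$, $k\geq3$), and the general Weierstrass Calabi–Yau variety over $\mathbb P^n$ ($k=n+1$). We do not know how to remove the isogeny from Theorem 1.4 in general.

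### 1.2. A lower bound for Selmer ranks

Write $\operatorname{rk}_2(E/L)$ for the corank of the $2^\infty$-Selmer group. Under (Ш) this is the rank of $E(L)$, and we make no other use of (Ш).

Let $U\subseteq\mathbb P^n_K$ be a dense open subset. By a *neighbourhood* of $b_0\in U(K)$ we mean a set $U(K)\cap\prod_{v\in S}\Omega_v$, where $S$ is a finite set of nonarchimedean places and each $\Omega_v\subseteq U(K_v)$ is an open set containing $b_0$. The following result does not depend on (Ш).

**Theorem 1.7.** *Let $\mathcal E\to U$ be an elliptic curve with fibres $E_b$, and let $b_0\in U(K)$. Suppose that either*

*(a) $E_{b_0}$ has split multiplicative reduction at some place $v_0$, or*

*(b) $j(\mathcal E)$ is a constant algebraic integer and $K$ has a real place.*

*Then for every $N$ there are a multiquadratic extension $L/K$ and a neighbourhood $\Omega$ of $b_0$ such that $\operatorname{rk}_2(E_b/L)\ge N$ for all $b\in\Omega$.*

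By Faltings' theorem, a cover of the total space can account for infinitely many points of a general fibre only if it restricts to an isogeny there. For suitable $b$, we bound the number of such covers in terms of the topology of $U$, independently of $L$. Once the rank is large compared with this bound, there are too few covers to exhaust $E_b(L)$.

**Remark 1.8.** The idea of keeping $b$ in $K$ while controlling root numbers over a fixed larger field goes back to Grant and Manduchi [GM1, GM2]. They deduced potential density for non-isotrivial elliptic surfaces over a rational or elliptic base from the conjectures of Birch–Swinnerton-Dyer and Deligne–Gross. The cancellation of local root numbers in biquadratic fields used below appears in [DD2].

### 1.3. Layout of the paper

Theorem 1.7 is proved in Section 2. Section 3 studies covers of a genus one fibration and leads to the counting statement of Proposition 3.5. In Section 4 we combine these to obtain Theorem 1.4 and Corollary 1.5. Section 5 analyses K3 surfaces with a single fibration and proves Theorem 1.1.

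## 2. Root numbers in multiquadratic extensions

Write $w$ for local and global root numbers. We use the following theorem of T. and V. Dokchitser [DD1, §1]. If $E$ is an elliptic curve over a number field and $K'$ is a quadratic extension of that field, then
$$(-1)^{\operatorname{rk}_2(E/K')}=w(E/K').\tag{2.1}$$
In particular, (2.1) holds for $E/K$ when $K'/K$ is quadratic or biquadratic.

For such an extension, call a place of $K'$ *undecomposed* if it is fixed by $\operatorname{Gal}(K'/K)$. The other places form orbits of even size, on which the local root number is constant. Hence
$$w(E/K')=\prod_{u\text{ undecomposed}}w(E/K'_u).\tag{2.2}$$

The local root number is $+1$ at places of good reduction. It is $-1$ at archimedean places and at places of split multiplicative reduction. For potentially good reduction in residue characteristic at least $5$, it is the quadratic residue symbol of one of $1,-1,-2,-3$ [Ro, Theorem 2].

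**Lemma 2.1.** *In the situation of Theorem 1.7, let $\epsilon\in\{\pm1\}$ and let $K_0/K$ be a finite extension. There are a quadratic or biquadratic extension $K'/K$ with $K'\cap K_0=K$, and a neighbourhood $\Omega$ of $b_0$, such that $w(E_b/K')=\epsilon$ for all $b\in\Omega$.*

*Proof.* Let $S_0$ consist of the places dividing $6$ and the places of bad reduction of $E_{b_0}$. Fix distinct primes $\mathfrak p,\mathfrak q\notin S_0$ that are unramified in $K_0$. We will choose $\alpha,\beta\in K^\times$ by weak approximation, with valuations $(1,0)$ and $(0,1)$ respectively at $(\mathfrak p,\mathfrak q)$. This ensures that $K(\sqrt\alpha,\sqrt\beta)$ is biquadratic and meets $K_0$ in $K$. Note that good reduction and split multiplicative reduction of $E_b$ at $v$ are open conditions on $b\in U(K_v)$.

Suppose that $\epsilon=1$. Take $\alpha,\beta$ to be squares at all places of $S_0$, and put $K'=K(\sqrt\alpha,\sqrt\beta)$. Undecomposed places have non-cyclic decomposition group, so they are nonarchimedean and ramified. They lie above a finite set $S$ disjoint from $S_0$. Choose $\Omega$ so that $E_b$ has good reduction at $S$. Then (2.2) gives $w(E_b/K')=1$.

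Suppose that $\epsilon=-1$ and (a) holds. Proceed in the same way, except that $\alpha,\beta$ are taken to be independent in $K_{v_0}^\times/K_{v_0}^{\times2}$. There is now an undecomposed place above $v_0$. Choose $\Omega$ so that $E_b$ is split multiplicative at $v_0$ and has good reduction at the other undecomposed places. Then $w(E_b/K')=-1$.

Suppose that $\epsilon=-1$ and (b) holds. Take $\alpha$ to be a square at all places of $S_0$ and negative at exactly one real place, and put $K'=K(\sqrt\alpha)$. Choose $\Omega$ so that $E_b$ has good reduction at the ramified primes. At an inert prime, $E_b$ has potentially good reduction and the residue field of $K'$ contains $\mathbb F_{p^2}$ with $p\ge5$, so the local root number is $1$. The single undecomposed archimedean place contributes $-1$. ∎

*Proof of Theorem 1.7.* Apply Lemma 2.1 repeatedly to obtain fields $K_i^\epsilon$, for $1\le i\le N$ and $\epsilon=\pm1$, any two of which meet in $K$. Let $L$ be their compositum and $\Omega$ the intersection of the corresponding neighbourhoods.

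Fix $b\in\Omega$ and put $\epsilon=-(-1)^{\operatorname{rk}_2(E_b/K)}$. For a multiquadratic extension $K'/K$ we have
$$\operatorname{rk}_2(E_b/K')=\sum_\chi\operatorname{rk}_2(E_b^\chi/K),$$
where $\chi$ runs over the characters of $\operatorname{Gal}(K'/K)$ and $E_b^\chi$ is the quadratic twist. By (2.1), each $\operatorname{Gal}(K_i^\epsilon/K)$ has a non-trivial character $\chi_i$ with $\operatorname{rk}_2(E_b^{\chi_i}/K)>0$. The $\chi_i$ are distinct, so $\operatorname{rk}_2(E_b/L)\ge N$. ∎

## 3. Preliminary results on covers

In this section, $L$ is a number field, $U\subseteq\mathbb P^n_L$ is a dense open subset, and $F=L(U)$. Let $\mathcal E\to U$ be an elliptic curve and $\pi:\mathcal X\to U$ a torsor under it, with generic fibres $E$ and $\mathcal X_F$. Fix an integer $h$ such that $\pi_1(U_{\bar L})$ is topologically generated by $h$ elements. The same $h$ serves for every finite extension of $L$.

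**Definition 3.1.** An isogeny $\phi:E'\to E$ over $F$ is *simple* if its kernel is a non-zero simple Galois module. A *$\phi$-cover* is a cover $Y\to\mathcal X$ such that $Y_F$ is a torsor under $E'$ and $Y_F\to\mathcal X_F$ is $\phi$-equivariant.

We fix one representative of each isomorphism class of simple isogenies to $E$. Such an isogeny either has prime degree $\ell$ and corresponds to a stable line in $E[\ell]$, or is $[\ell]$ with $E[\ell]$ irreducible. So at most $\ell+1$ of them have degree a power of $\ell$.

Each $\phi$ extends to an isogeny $\mathcal E'\to\mathcal E$ over $U$, with finite étale kernel $M$. For a point $b$ of $U$ over a field $k$, we write $\delta_\phi:E_b(k)\to H^1(k,M_b)$ for the Kummer map.

The first step, sorting covers by the genus of their fibres, is as in [CZ] and [De].

**Lemma 3.2.** *Every thin subset of $\mathcal X(L)$ is contained in the union of*

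*(i) $\pi^{-1}(T)$, for a thin set $T\subseteq U(L)$;*

*(ii) a set meeting each fibre of $\pi$ in finitely many points;*

*(iii) the images of $Y(L)$ for $Y$ in a finite set $\mathcal Y$ of pairwise non-isomorphic covers, each a $\phi$-cover for some simple $\phi$.*

*Proof.* A proper closed subset of $\mathcal X$ is finite over a dense open subset of $U$, so it is accounted for by (i) and (ii).

Let $Y$ be a cover. If the algebraic closure of $F$ in $L(Y)$ is larger than $F$, then $Y\to U$ factors through a cover of $U$, and we are in case (i). Otherwise $Y_F$ is a smooth, projective, geometrically connected curve. Over a dense open subset of $U$, the fibres $Y_b$ are such curves too, of the same genus. If this genus is at least $2$, Faltings' theorem puts us in cases (i) and (ii).

If the genus is $1$, then $Y_F\to\mathcal X_F$ is equivariant for the induced isogeny $\psi$ of Jacobians. Divide $Y_F$ by a maximal proper Galois submodule of $\ker\psi$, and normalise $\mathcal X$ in the function field of the quotient. This gives a $\phi$-cover through which $Y$ factors, with $\phi$ simple. ∎

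**Lemma 3.3.** *Let $Y$ be a $\phi$-cover that is not étale. There are an open set $U_1\subseteq U$, a function $f$ on $U_1$ cutting out a non-empty smooth divisor, and an integer $e\ge2$, such that $Y|_{U_1}$ is smooth and the divisor of $f$ on it is $e$ times a smooth divisor.*

*Proof.* The cover is étale on the generic fibre. By purity, its branch locus is the inverse image of a divisor on $U$. Let $D$ be a component of that divisor. Over the strict henselisation of $U$ at the generic point of $D$, the cover is Galois with group $M$, and the special fibre of $\mathcal X$ is integral. So all ramification indices above $D$ equal one integer $e\geq2$.

Choose $U_1$ meeting $D$ and no other component, so that $D\cap U_1$ is smooth and cut out by a function $f$. By Abhyankar's lemma, $Y$ is given étale locally along $\pi^{-1}(D\cap U_1)$ by $z^e=f$. ∎

An étale $\phi$-cover $Y$ is an $M$-torsor, and so has a class $[Y]\in H^1(\mathcal X,M)$.

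**Lemma 3.4.** *Let $\phi$ be simple. The étale $\phi$-covers can be divided into at most $(\deg\phi)^h$ families, such that for $Y,Y'$ in the same family,*
$$[Y]-[Y']\in H^1\big(L,H^0(U_{\bar L},M)\big).$$
*If both $Y$ and $Y'$ have $L$-points above $b\in U(L)$, then the value of $[Y]-[Y']$ at $b$ lies in $\delta_\phi(E_b(L))$.*

*Proof.* Any two $\phi$-covers become isomorphic $M$-torsors over $\mathcal X_{\bar F}$. As $R^1\pi_*M$ is locally constant, the Leray spectral sequence shows that $[Y]-[Y']\in H^1(U,M)$ for any two étale ones. There is an exact sequence
$$0\to H^1\big(L,H^0(U_{\bar L},M)\big)\to H^1(U,M)\to H^1(U_{\bar L},M).$$
A cocycle is determined by its values on generators, so the last group has order at most $(\#M)^h$. This gives the families.

Suppose that $P$ and $P+Q$ are points of $\mathcal X_b(L)$ lifting to $Y(L)$ and $Y'(L)$ respectively, with $Q\in E_b(L)$. At $P+Q$, the class $[Y]$ takes the value $\delta_\phi(Q)$ and the class $[Y']$ vanishes. This proves the last assertion. ∎

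**Proposition 3.5.** *Let $\mathcal Y$ be as in Lemma 3.2(iii). Let $b\in U(L)$ be such that $\mathcal X_b(L)\neq\emptyset$ and $E_b(L)$ has rank $r\ge2h+6$. Suppose that, for every simple $\phi:E'\to E$,*

*(1) at most $(\deg\phi)^{h+1}$ of the $\phi$-covers in $\mathcal Y$ have an $L$-point above $b$;*

*(2) $[E_b(L):\phi E'_b(L)]\ge(\deg\phi)^{r/2}$.*

*Then infinitely many points of $\mathcal X_b(L)$ lift to $Y(L)$ for no $Y\in\mathcal Y$.*

*Proof.* Choose an origin to identify $\mathcal X_b(L)$ with $G=E_b(L)$. If $\deg\phi$ is a power of $\ell$, then the image in $G$ of a $\phi$-cover is empty or a coset of $\phi E_b'(L)$, and this subgroup contains $\ell G$. The proportion of $G/\ell G$ met by the covers of $\ell$-power degree is therefore at most
$$\sum_\phi(\deg\phi)^{h+1-r/2}\le(\ell+1)\ell^{-2}<1.$$
For each of the finitely many relevant primes $\ell$, choose a class in $G/\ell G$ that is not met. By the Chinese remainder theorem, the elements of $G$ lying in all these classes form a coset of a subgroup of finite index. ∎

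## 4. Proof of Theorem 1.4

Let $E$ be as in Theorem 1.4, and extend it to an elliptic curve $\mathcal E$ over a dense open set $U\subseteq\mathbb P^n_K$. Fix $h$ as in Section 3.

If $j(E)$ is not an algebraic integer, then $j$ takes a non-integral value at some $b_0\in U(\bar K)$, and after enlarging $K$ we are in case (a) of Theorem 1.7. Otherwise we are in case (b), with any $b_0\in U(K)$. Using (Ш), we obtain a finite extension $L/K$ and a neighbourhood $\Omega\subseteq U(K)$ with
$$\operatorname{rank}E_b(L)\ge2h+6\qquad\text{for all }b\in\Omega.\tag{4.1}$$

Since $E$ is non-constant, its geometric monodromy is non-trivial. By Zariski's theorem on line sections, the same holds for its restriction to a general line $\Lambda\subseteq\mathbb P^n_K$, which we fix. By the Lang–Néron theorem, $E(\bar K(\mathbf t))$ has finite torsion. Enlarge $L$ so that this torsion is defined over $F=L(\mathbf t)$, and so that the points of $\Lambda\setminus U$ are $L$-rational. This preserves (4.1).

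Now let $M$ be the kernel of a simple isogeny between curves $F$-isogenous to $E$. Then $H^0(U_{\bar L},M)$ is either $0$ or $M$. In the second case $M$ has prime order. Otherwise $M\cong E[\ell]$ would be irreducible with all its points defined over $F$, which is impossible.

### 4.1. Local conditions on the base

We say that a property of points $b\in U(K)$ can be *forced locally* if, for infinitely many nonarchimedean places $v$ of $K$, it holds on $U(K)\cap\Omega_v$ for some non-empty open set $\Omega_v\subseteq U(K_v)$.

We use the following standard fact. Let $V$ be a smooth variety over a number field $k$, with a fixed model over a ring of $S$-integers. Let $\Gamma\subset V$ be a geometrically irreducible divisor and let $f\in k(V)^\times$. Then, for almost all places $u$, there is an integral point $P\in V(k_u)$ with
$$\operatorname{ord}_u f(P)=\operatorname{ord}_\Gamma f.\tag{4.2}$$
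Indeed, the Lang–Weil estimate gives a general point of $\Gamma$ modulo $u$, and Hensel's lemma lifts it transversally to $\Gamma$. The point $P$ may be taken in any given dense open subset.

**Lemma 4.1.** *Let $Y$ be a $\phi$-cover of $\mathcal E_L$ that is not étale. Then the property $Y_b(L)=\emptyset$ can be forced locally.*

*Proof.* Take $U_1,f,e$ from Lemma 3.3 and spread them out. Let $k/L$ be a finite extension over which a geometric component of $\{f=0\}$ is defined. Infinitely many places $u$ of $k$ have $k_u=\mathbb Q_p$. For these, $k_u=K_v$, where $v$ lies below $u$.

For almost all such $u$, the integral points $b\in U_1(k_u)$ with $\operatorname{ord}_uf(b)=1$ form a non-empty open set, by (4.2). A point of $Y(k_u)$ above such a $b$ would be integral by properness. Lemma 3.3 would then give $e\mid\operatorname{ord}_uf(b)$, which is false. ∎

**Lemma 4.2.** *Let $\phi:E'\to E$ be an isogeny over $F$ of prime degree $\ell$, whose kernel $M$ is constant over $U_{\bar L}$. There is a subgroup $H\subseteq H^1(L,M)$ of order at most $\ell$ such that, for each $\tau\notin H$, the property $\tau\notin\delta_\phi(E_b(L))$ can be forced locally.*

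*Proof.* Let $\mathcal S\to\Lambda_L$ be the minimal elliptic surface attached to the restriction of $E'$ to $\Lambda$. It has a section and a singular fibre, so $\mathcal S_{\bar L}$ is simply connected.

Put $L_1=L(M,\mu_\ell)$, and identify $M$ with $\mathbb Z/\ell$ over $L_1$. The dual isogeny $\hat\phi:\mathcal E\to\mathcal E'$ is then a $\mu_\ell$-torsor. On a dense open subset of $\mathcal S_{L_1}$ it is given by $z^\ell=f$ for some function $f$. It is geometrically connected, so it ramifies along some geometric prime divisor $\Gamma$. Thus $\ell\nmid\operatorname{ord}_\Gamma f$, and $\Gamma$ is a component of the fibre above a point of $\Lambda\setminus U$.

That point is $L$-rational. The absolute Galois group of $L$ permutes the components of the fibre through automorphisms of the associated finite Dynkin diagram, hence through a subgroup of $S_3$. Let $k$ be the compositum of $L_1$ with the field cut out by this action. Then $\operatorname{Gal}(k/L)$ embeds in $\mathbb F_\ell^\times\times\mathbb F_\ell^\times\times S_3$, so its Sylow $\ell$-subgroups have order at most $\ell$. Therefore $H=H^1(k/L,M)$ has order at most $\ell$.

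Let $\tau\notin H$. Its restriction to $k$ is a non-trivial character. By Chebotarev's theorem, there are infinitely many places $u$ of $k$ with $k_u=\mathbb Q_p$ at which $\tau_u$ is unramified and non-trivial. For almost all of these, (4.2) gives $b\in U(k_u)$ and $P\in E'_b(k_u)$ such that
$$\delta_{\hat\phi}(P)=f(P)\in k_u^\times/k_u^{\times\ell}$$
has valuation prime to $\ell$. The map $\mathcal E'(k_u)\to U(k_u)$ is open and $\delta_{\hat\phi}$ is locally constant. So such a point $P$ exists for every $b$ in a non-empty open subset of $U(k_u)=U(K_v)$.

For these $b$ we have $\tau_u\cup\delta_{\hat\phi}(P)\ne0$. By local Tate duality, the images of $\delta_\phi$ and $\delta_{\hat\phi}$ are orthogonal. Hence $\tau_u\notin\delta_\phi(E_b(k_u))$. ∎

Both lemmas apply with $E$ replaced by any $F$-isogenous curve.

### 4.2. Choosing a fibre

*Proof of Theorem 1.4.* By Faltings' finiteness theorem over finitely generated fields [FW, Chapter VI], the curves $F$-isogenous to $E$ fall into finitely many isomorphism classes $E_1,\dots,E_s$. Let $\mathcal E_i\to U_L$ be their models, and suppose that every $\mathcal E_i(L)$ is thin. Apply Lemma 3.2 to obtain $T_i$ and $\mathcal Y_i$.

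We impose the following finitely many conditions on $b\in U(K)$.

- For each non-étale member $Y$ of some $\mathcal Y_i$, we require that $Y_b(L)=\emptyset$.
- Let $Y,Y'\in\mathcal Y_i$ be étale $\phi$-covers in the same family of Lemma 3.4, with $\ker\phi$ geometrically constant. If $\tau=[Y]-[Y']$ lies outside the group $H$ of Lemma 4.2, we require that $\tau\notin\delta_\phi(E_{i,b}(L))$.

Each condition can be forced locally. We use distinct places for them, different from those defining $\Omega$. The sets $T_i\cap U(K)$ are thin over $K$ [Se, Proposition 3.2.1]. Moreover, the complement of a thin set in $\mathbb P^n(K)$ is dense in $\prod_{v\in S}\mathbb P^n(K_v)$ for every finite $S$ [Se, §3.5]. So there is $b\in\Omega$ that satisfies all the conditions and lies in no $T_i$.

We check the hypotheses of Proposition 3.5 at $b$. The common rank $r$ of the groups $E_{i,b}(L)$ is at least $2h+6$, by (4.1). Only étale members of $\mathcal Y_i$ have $L$-points above $b$. Each family of Lemma 3.4 contains at most one such member if $H^0(U_{\bar L},\ker\phi)=0$, and at most $\#H\le\deg\phi$ otherwise. Thus (1) holds for every $i$.

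Now choose $i$ so that the regulator $\operatorname{Reg}(E_{i,b}/L)$ is minimal. Let $\phi:E_m\to E_i$ be an isogeny, and let $I$ be the index of the image of $E_{m,b}(L)$ in $E_{i,b}(L)$ modulo torsion. Since $\phi$ multiplies canonical heights by its degree,
$$I^2\operatorname{Reg}(E_{i,b}/L)=(\deg\phi)^r\operatorname{Reg}(E_{m,b}/L).$$
By minimality, $I\ge(\deg\phi)^{r/2}$. So (2) holds for this $i$.

Proposition 3.5 gives infinitely many points of $E_{i,b}(L)$ that lift to no member of $\mathcal Y_i$. As $b\notin T_i$, this contradicts Lemma 3.2. ∎

*Proof of Corollary 1.5.* The forms $A$ and $B$ are coprime, so the restriction of $j$ to a general line is non-constant with only simple poles. An isogeny of prime degree $\ell$ over $\bar K(\mathbf t)$ would make it factor through $X_0(\ell)$, on which $j$ has a pole of order $\ell$. So there is no such isogeny, and the curve furnished by Theorem 1.4 is isomorphic to the given one. ∎

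## 5. K3 surfaces with a single fibration

In this section, "fibration" means genus one fibration. We refer to [SS] for singular fibres, the Shioda–Tate formula and the height pairing.

### 5.1. Recollections from [GCM2]

We need four results of Gvirtz-Chen and Mezzedimi. The last three are stated over $\bar K$.

**(K1)** A K3 surface over a number field with two distinct fibrations has the potential Hilbert property [GCM2, Theorem 1.1].

**(K2)** Let $X$ and $J$ be K3 surfaces such that $\operatorname{Pic}J$ is an overlattice of $\operatorname{Pic}X$. If $J$ has two distinct fibrations, then so does $X$ [GCM2, Proposition 4.1].

**(K3)** Let $J$ be a K3 surface with a unique fibration, and suppose that this fibration has a section. Write $\operatorname{Pic}J=\mathbf U\oplus W$, where $\mathbf U$ is the hyperbolic plane. Then the Picard rank $\rho$ is at most $12$, and $W$ is unique in its genus and has no proper even overlattice [GCM2, Proposition 4.3 and Theorem 4.5].

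**(K4)** Let $X\to\mathbb P^1$ be a fibration on a K3 surface. There is a K3 surface $Z$ with two distinct fibrations $\pi_Z$ and $\pi'$, such that $\pi_Z$ has the same Jacobian as $X$ and there is a dominant rational map $Z\dashrightarrow X$ over $\mathbb P^1$ [GCM2, Proposition 3.3 and its proof].

### 5.2. Isogenies and singular fibres

**Proposition 5.1.** *Let $X/\bar K$ be a K3 surface with a unique fibration. Let $J$ be its Jacobian surface, with generic fibre $E/\bar K(t)$.*

*(i) At most one fibre of $J$ is non-reduced.*

*(ii) The Galois module $E[2]$ is irreducible.*

*(iii) If $j(E)\ne0$, then $j(E)$ is non-constant and $E[\ell]$ is irreducible for every prime $\ell$.*

*Proof.* The surface $J$ is K3, and $\operatorname{Pic}J$ is an overlattice of $\operatorname{Pic}X$ [Ke, Lemma 2.1]. By (K2) it has a unique fibration, so (K3) applies. We may work over $\mathbb C$.

(i) A non-reduced fibre is a tree of $(-2)$-curves with a vertex of valency at least $3$. Two such fibres, joined by the zero section, would contain a configuration of type $\widetilde D_m$ that includes the zero section. This would support a fibre of a second fibration.

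For the other parts, let $\lambda_\ell$ be the $\ell$-rank of the discriminant group of $W$. Equivalently, $\lambda_\ell$ is the dimension of the radical of $\operatorname{Pic}J\otimes\mathbb F_\ell$. By (K3), the $\mathbb Q/2\mathbb Z$-valued discriminant form $q$ has no non-zero isotropic element. A quadratic form in three variables over a finite field is isotropic, so $\lambda_3\le2$. On the $2$-torsion, $q$ is integral on a subgroup of index at most $2$, where it is a quadratic form over $\mathbb F_2$. Hence $\lambda_2\le3$.

(ii) If $E[2]$ is reducible, then $J$ has a section of order $2$. Translation by it is a symplectic involution, so $\operatorname{Pic}J$ contains $E_8(-2)$ primitively [vGS, §§1–2]. This gives a totally isotropic subspace of dimension $8$ in $\operatorname{Pic}J\otimes\mathbb F_2$. Therefore $\lambda_2\ge16-\rho\ge4$, a contradiction.

(iii) A curve over $\mathbb C(t)$ with constant non-zero $j$-invariant has a point of order $2$. So $j(E)$ is non-constant, by (ii).

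Suppose that $E[3]$ is reducible. Take a minimal equation $y^2=x^3+a_2x^2+a_4x+a_6$, with $a_i$ a binary form of degree $2i$. The $x$-coordinate of the stable subgroup is integral, so we may translate it to $0$. The $3$-division polynomial then gives $a_4^2=4a_2a_6$, and $a_2\ne0$ because $j\neq0$. Thus
$$y^2=x^3+D(Ax+B)^2$$
for non-zero forms $D,A,B$ with $\deg D=4-2\deg A$ and $k:=\deg B=4+\deg A$. Up to a constant, the discriminant is $D^2B^3(4DA^3-27B)$.

For general forms of these degrees, the reducible fibres are $k$ fibres of type $I_3$. The zero section and fibre components then span $\mathbf U\oplus A_2(-1)^k$. Specialising by simultaneous resolution embeds this lattice in $\operatorname{Pic}J$, so $k\le5$. On the general surface, every non-zero section has height at least $4-2k/3>0$, so there are no non-zero torsion sections. The lattice is therefore primitive in integral cohomology, and hence in $\operatorname{Pic}J$.

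Modulo $3$, this lattice has a radical of dimension $k$ and has codimension $\rho-2-2k$. Hence
$$2\ge\lambda_3\ge k-(\rho-2-2k)\ge14-\rho.$$
It follows that $W$ has rank $10$ and $\lambda_3=2$. Up to scaling, the only definite lattices of rank $10$ that are unique in their genus are $E_8\oplus A_2$ and its dual [LK]. Their integral rescalings have $\lambda_3\in\{1,9,10\}$, a contradiction.

Finally, suppose that $E[\ell]$ is reducible for some $\ell\ge5$. We obtain a map $\mathbb P^1\to X_0(\ell)$, of degree $d\geq1$ say. Give a singular fibre with $m$ components and Euler number $e$ the weight $3(m-1)-e$:

| type | $I_a$ | $I_a^*$ | $II$ | $III$ | $IV$ | $IV^*$ | $III^*$ | $II^*$ |
|---|---|---|---|---|---|---|---|---|
| weight | $2a-3$ | $2a+6$ | $-2$ | $0$ | $2$ | $10$ | $12$ | $14$ |

By the Shioda–Tate formula, the total weight is at most $3(\rho-2)-24\le6$.

The function $j$ has degree $(\ell+1)d$ and at most $2d$ poles, so its poles contribute at least $(2\ell-4)d$. Let $\nu_2,\nu_3\le2$ be the numbers of elliptic points of orders $2,3$ on $X_0(\ell)$. Fibres of types $III$ and $II$ lie over these points, so they number at most $\nu_2d$ and $\nu_3d$ respectively. The total weight is thus at least $(2\ell-4-2\nu_3)d$.

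We have $(\nu_2,\nu_3)=(2,0)$ for $\ell=5$ and $(0,2)$ for $\ell=7$. The two bounds therefore force $\ell\in\{5,7\}$ and $d=1$, with equality throughout. The singular fibres are then $I_1$, $I_\ell$ and at most two others, of type $III$ if $\ell=5$ and of type $II$ if $\ell=7$. Their Euler numbers sum to at most $12$, whereas the sum must be $24$. ∎

### 5.3. Fibres with rational points

Without a section, we need a supply of fibres with a rational point. It comes from the second fibration on $Z$.

**Lemma 5.2.** *Let $Z/K$ be a K3 surface with distinct fibrations $\pi_Z,\pi':Z\to\mathbb P^1$. Suppose that $\pi_Z$ has non-constant $j$-invariant and is smooth over the dense open set $U$. After a finite extension of $K$, there is $b_0\in U(K)$ such that*

*(i) the Jacobian of $Z_{b_0}=\pi_Z^{-1}(b_0)$ has a place of split multiplicative reduction;*

*(ii) infinitely many smooth fibres $C$ of $\pi'$ have $C(K)$ infinite and contain a point of $Z_{b_0}(K)$.*

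*Proof.* Let $U'\subseteq\mathbb P^1$ be the locus over which $\pi'$ is smooth, and let $d>0$ be the intersection number of the two fibre classes. For $z$ on a smooth fibre $C$ of $\pi'$, put
$$\theta(z)=\mathcal O_C(dz)\otimes\pi_Z^*\mathcal O(-1)|_C\in\operatorname{Pic}^0(C).$$
This defines a finite étale map from $\pi'^{-1}(U')$ to the relative Jacobian. So for each $m\ge1$, the locus $\Theta_m$ on which $m\theta=0$ is finite étale over $U'$.

Let $b\in U(\bar K)$. If $Z_b\cap\Theta_m$ is infinite for some $m$, then $\pi':Z_b\to\mathbb P^1$ has degree $d$ and is étale over $U'$. There are finitely many such maps up to isomorphism. As $j$ is non-constant, this happens for only finitely many $b$.

Choose $b_0$ outside this finite set, with $j(b_0)$ non-integral. Enlarge $K$ so that $b_0$ is rational, (i) holds, and $Z_{b_0}(K)$ is infinite. By Merel's theorem [Me], some $m$ kills the $K$-rational torsion of every elliptic curve over $K$. All but finitely many $z\in Z_{b_0}(K)$ lie above $U'$ and outside $\Theta_m$, and for these $\theta(z)$ has infinite order. Each fibre of $\pi'$ contains at most $d$ of them, which gives (ii). ∎

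The next lemma is an instance of the descent argument of Darmon and Granville [DG]. We use the notation of Section 3, with $n=1$.

**Lemma 5.3.** *Let $Y$ be a $\phi$-cover that is not étale, and let $x\in U_1(\bar L)$ be a zero of the function $f$ of Lemma 3.3. Let $C/L$ be an elliptic curve and $\beta:C\to\mathbb P^1$ a non-constant map unramified above $x$. Then $Y$ has an $L$-point above $\beta(c)$ for only finitely many $c\in C(L)$.*

*Proof.* We may enlarge $L$. Choose $x'\in\beta^{-1}(x)$. The geometric fundamental group of $C\setminus\{x'\}$ is free on two generators, and their commutator is a loop around $x'$. Mapping it onto the Heisenberg group modulo $e$ gives a Galois cover $C'\to C$ branched only at $x'$, with ramification index $e$. The genus of $C'$ is at least $2$.

Let $V\to C$ be a normal projective model of the pullback of $Y$, agreeing with that pullback where $\beta$ is étale over $U$. Near the fibre above $x'$, the surface $V$ is smooth, and that fibre is $e$ times a smooth divisor. By Abhyankar's lemma, the normalisation of $V\times_CC'$ is finite étale over $V$.

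By the Chevalley–Weil theorem, all points of $V(L)$ lift to this normalisation over one number field $L'$. So their images in $C$ lift to $C'(L')$, which is finite by Faltings' theorem. ∎

### 5.4. Proof of Theorem 1.1

**Theorem 5.4** (= Theorem 1.1)**.** *Assume (Ш). A K3 surface $X$ over a number field that has, geometrically, a fibration with $j\not\equiv0$ has the potential Hilbert property.*

*Proof.* By (K1) we may assume that the fibration $\pi$ is unique, so that Proposition 5.1 applies. Take $Z$ as in (K4), and enlarge $K$ so that all the surfaces and maps are defined over it. Choose a dense open set $U\subseteq\mathbb P^1_K$ over which $\pi$ and $\pi_Z$ are smooth and $Z\dashrightarrow X$ is a morphism. Put $\mathcal X=\pi^{-1}(U)$, let $\mathcal E$ be its Jacobian, and fix $h$ as in Section 3.

Enlarge $K$ again and take $b_0$ from Lemma 5.2. Theorem 1.7(a) and (Ш) give $L/K$ and a neighbourhood $\Omega$ of $b_0$ such that $E_b(L)$ has rank at least $2h+6$ for all $b\in\Omega$.

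Suppose that $\mathcal X(L)$ is thin, and take $T$ and $\mathcal Y$ from Lemma 3.2. Apart from finitely many points, $T$ lies in the images of $B_i(L)$ for finitely many covers $B_i\to\mathbb P^1_L$. Each $B_i$ has at least two geometric branch points. The fibres of $\pi_Z$ have the same Kodaira types as those of $J$. So by Proposition 5.1(i), each $B_i$ has a branch point above which the fibre of $\pi_Z$ is reduced.

Let $\Sigma$ consist of one such branch point for each $i$, together with a point $x$ as in Lemma 5.3 for each non-étale $Y\in\mathcal Y$. The fibres of $\pi_Z$ above $\Sigma$ are reduced, so all but finitely many fibres of $\pi'$ meet them transversally. We may therefore choose $C$ as in Lemma 5.2(ii) such that $\beta=\pi_Z|_C$ is unramified above $\Sigma$.

Take a point of $C\cap Z_{b_0}(K)$ as the origin of $C$. The groups $C(K_v)$ are profinite for nonarchimedean $v$. Hence $\{c\in C(K):\beta(c)\in\Omega\}$ contains a subgroup of finite index, and is infinite.

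Every geometric component of the normalisation of $C\times_{\mathbb P^1}B_i$ surjects onto $B_i$. It therefore ramifies over $\mathbb P^1$ at a point above $\Sigma$, and so ramifies over $C$. Its genus is thus at least $2$. By Faltings' theorem, $\beta(c)\in T$ for only finitely many $c\in C(K)$.

Combining this with Lemma 5.3, we find $c\in C(K)$ such that $b=\beta(c)$ lies in $\Omega\setminus T$, and no non-étale member of $\mathcal Y$ has an $L$-point above $b$. The image of $c$ in $X$ shows that $\mathcal X_b(L)\neq\emptyset$.

By Proposition 5.1(iii), the simple isogenies are the maps $[\ell]$, and $H^0(U_{\bar L},E[\ell])=0$. So hypothesis (1) of Proposition 3.5 follows from Lemma 3.4. Hypothesis (2) holds because $[E_b(L):\ell E_b(L)]\ge\ell^r$. Hence infinitely many points of $\mathcal X_b(L)$ lift to no member of $\mathcal Y$. As $b\notin T$, this contradicts Lemma 3.2. ∎

### 5.5. Fibrations with $j\equiv0$

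**Remark 5.5.** When $j\equiv0$, no smooth fibre has a place of multiplicative reduction, so case (a) of Theorem 1.7 is unavailable. A real place can be used instead, as in the next result. We leave the remaining surfaces with $j\equiv0$ open.

**Corollary 5.6.** *Assume (Ш). Let $K$ have a real place, for instance $K=\mathbb Q$. Then every K3 surface with a fibration $X\to\mathbb P^1_K$ admitting a section has the potential Hilbert property.*

*Proof.* By (K1) and Theorem 5.4, we may assume that the fibration is geometrically unique, with generic fibre $E:y^2=x^3+f(t)$. By Proposition 5.1(ii), $f$ is not a cube in $\bar K(t)$. So the geometric monodromy group contains the automorphism $\zeta_3$ of $E$.

Every finite subgroup of $E$ defined over $\bar K(t)$ is then a $\mathbb Z[\zeta_3]$-module. As $\mathbb Z[\zeta_3]$ is a principal ideal domain, such a subgroup is the kernel of an endomorphism. The curve furnished by Theorem 1.4 is therefore isomorphic to $E$ over $\bar K(t)$, and its total space is birational to $X$ over a finite extension of $L$. ∎
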